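\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\rN}{\mathbb{R}}
\newcommand{\eg}{\varepsilon}
\newcommand{\Og}{\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title[Midpoint coordinates and spherical Radon transform]{Closed-form Inversion of the Spherical Radon Transform: The Full Symbol via Midpoint Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
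Let $\mR$ be the spherical Radon transform with centers on the boundary of a smooth bounded convex domain. L.~V.~Nguyen proved that $\mR$ followed by the universal back-projection is a pseudo-differential operator with principal symbol $1$, and he found its full symbol. We give a short proof that uses no Fourier integral operators. Polar coordinates centered at the midpoint of the two arguments of the kernel make the phase exactly linear. The same substitution yields exact inversion for convex quadrics, its converse for bounded domains, and the symbols for partial data.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Og\subset\rN^n$ be a convex domain with smooth boundary $\mS$. The spherical Radon transform of a function $f$ supported in $\Og$ is
\[
\mR f(z,r)=\int_{|y-z|=r} f(y)\,d\sigma(y),\qquad (z,r)\in\mS\times\rN_+ .
\]
It models the measurements of thermo- and photoacoustic tomography, where detectors are placed on the observation surface $\mS$ and $f$ is the image to be recovered \cite{KK}.

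Closed-form inversions for spherical $\mS$ were found in \cite{FPR,XW,FHR,Kun}. The formula of \cite{XW,Kun}, known as the universal back-projection, makes sense for every convex $\mS$. We write $\mT f$ for the result of applying it to $\mR f$. For bounded $\Og$, Natterer \cite{Nat} ($n=3$) and Haltmeier \cite{Hal} (all $n\ge2$) computed the kernel of $\mT-I$ and showed that it vanishes for ellipsoids. The derivation in \cite{Hal} passes through the wave equation and treats even and odd $n$ separately. Exactness was extended to unbounded quadrics by Haltmeier and Pereverzyev \cite{HP}. Agranovsky and Kunyansky \cite{AK} showed that, among bounded domains, it holds only for ellipsoids.

Our subject is the main theorem of Nguyen \cite[Theorems 2.1 and 2.3]{Ng}: for every bounded $\Og$, the operator $\mT$ is pseudo-differential, its principal symbol is $1$, and its full symbol is an explicit series. His proof introduces a frequency variable $\xi$ through polar coordinates centered at the reconstruction point $x$. This leaves a nonlinear term of size $|x-y|^2|\xi|$ in the phase. A theorem on the equivalence of phase functions \cite[Theorem 3.2.1]{So} is then needed to see that $\mT$ is pseudo-differential. For the full symbol, the exponential of the nonlinear term is expanded, and the remainder is an integral of Fourier integral operators whose order is found from \cite[Proposition 1.2.5]{Ho}. The later papers \cite{Ng2,BFN} obtain their principal symbols by the same route.

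We center the polar coordinates at the midpoint $(x+y)/2$, which lies in $\Og$ by convexity. The nonlinear term then never appears. This has two benefits:
\begin{itemize}
\item[1)] One change of variables writes $\mT$ exactly, with no remainder, in the form that defines a pseudo-differential operator. The full symbol follows from the Leibniz rule. The only result we quote in the proof is the textbook formula \eqref{E:book} for the symbol of such an operator.
\item[2)] For a quadric, the resulting amplitude does not depend on $\xi$. Hence $\mT=I$ is Fourier's inversion formula, whereas the method of \cite{Ng} gives this identity only modulo smoothing operators.
\end{itemize}

The ingredients have precedents. The factorization \eqref{E:phase} of the phase occurs in \cite{Hal,Ng2}. The Jacobian \eqref{E:jac}, with center $x$, and the use of a quadratic equation for quadrics come from \cite{Ng}. Linearizing a phase by a $y$-dependent change of the frequency variable is Kuranishi's trick \cite[Section 2.1]{Ho}, usually carried out implicitly and near the diagonal. The function $\rho_+$ below is the Funk metric of $\Og$ (see \cite{Tr}), and the second identity in \eqref{E:grad} is Okada's \cite{Ok}. Our contribution is to notice that the midpoint makes the linearization global and explicit, and that Okada's identity then produces the whole series.

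Section \ref{S:Full} proves the main theorem (Theorems \ref{T:main} and \ref{T:full}) and then turns to quadrics. Sections \ref{S:Lim} and \ref{S:Plane} deduce the theorems of \cite{Ng} on partial data and on the hyperplane.

\subsection{Notation and background}
We write $\mD(\Og)=C_0^\infty(\Og)$, and $\mD'(\Og)$, $\mE'(\Og)$ for the distributions and the compactly supported distributions. The pseudo-differential operators of order at most $k$ form the class $\Psi^k(\Og)$. Fix $\psi\in C_0^\infty(\rN^n)$ equal to $1$ near $0$. For $f\in\mD(\Og)$ and $x\in\Og$, put
\begin{equation}\label{E:op}
\Op(a)f(x)=\lim_{\eg\to0^+}\frac1{(2\pi)^n}\iint e^{i\ip{x-y}{\xi}}\,\psi(\eg\xi)\,a(x,y,\xi)\,f(y)\,dy\,d\xi .
\end{equation}
If $a$ is smooth on $\Og\times\Og\times(\rN^n\setminus0)$ and positively homogeneous of degree $0$ in $\xi$, then $\Op(a)\in\Psi^0(\Og)$ by definition. (The singularity at $\xi=0$ is harmless, since bounded frequencies contribute a smooth kernel.) The full symbol of $\Op(a)$ is
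\begin{equation}\label{E:book}
\sigma_{\Op(a)}(x,\xi)\sim\sum_{k=0}^\infty\frac{(-i)^k}{k!}\,\ip{\nabla_y}{\nabla_\xi}^k a(x,y,\xi)\Big|_{y=x};
\end{equation}
see \cite[\S3, Theorem 3.1]{Sh}. The $k$-th term is homogeneous of degree $-k$, and stopping at $k=N$ leaves an error in $\Psi^{-N-1}(\Og)$. In particular, the principal symbol is $a(x,x,\xi)$.

\section{Convex observation surface}\label{S:Full}

Let $\Og$ be bounded and convex, and let $\nu_z$ be the outer unit normal to $\mS$ at $z$. For $f\in\mD(\Og)$ and $x\in\Og$, the operator of \cite{Ng} is
\begin{equation}\label{E:T}
\mT f(x)=\frac1{2\pi^n}\int_{\mS}\int_{\rN}\int_{\Og} e^{i\lambda(|y-z|^2-|x-z|^2)}|\lambda|^{n-1}\ip{z-x}{\nu_z}f(y)\,dy\,d\lambda\,d\sigma(z),
\end{equation}
where the integration in $y$ is done first. Integrating over the spheres $|y-z|=\tau$ gives $\mT=\mB\mP\mR$, with the filter and back-projection
\begin{align*}
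\mP h(r)&=\int_{\rN}\int_0^\infty e^{i\lambda(\tau^2-r^2)}|\lambda|^{n-1}h(\tau)\,d\tau\,d\lambda,\\
\mB g(x)&=\frac1{2\pi^n}\int_{\mS}\ip{z-x}{\nu_z}\,g(z,|x-z|)\,d\sigma(z).
\end{align*}

By convexity, $\ip{z-x}{\nu_z}>0$ for all $x\in\Og$ and $z\in\mS$. For $\xi\ne0$, the line $x+\rN\xi$ therefore crosses $\mS$ transversally at two points, which we write as
\[
z_\pm(x,\xi)=x+\frac{\xi}{\rho_\pm(x,\xi)},\qquad \rho_-<0<\rho_+ .
\]
The functions $\rho_\pm$ are positively homogeneous of degree $1$ in $\xi$, and smooth by the implicit function theorem. Differentiating $\xi=\rho\,(z-x)$ and using $\ip{\nu_z}{dz}=0$, we get $\ip{\nu_z}{d\xi}=\ip{z-x}{\nu_z}\,d\rho-\rho\,\ip{\nu_z}{dx}$. That is,
\begin{equation}\label{E:grad}
\nabla_\xi\rho_\pm=\frac{\nu_{z_\pm}}{\ip{z_\pm-x}{\nu_{z_\pm}}},\qquad \nabla_x\rho_\pm=\rho_\pm\nabla_\xi\rho_\pm .
\end{equation}
As in \cite{Ng}, we set
\[
J_k(x,\xi)=\rho_+^k+\rho_-^k=\frac{|\xi|^k}{|x-z_+(x,\xi)|^k}+(-1)^k\frac{|\xi|^k}{|x-z_-(x,\xi)|^k}.
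\]

\begin{theorem}\label{T:main}
Let $\Og$ be a bounded convex domain with smooth boundary. Then $\mT=\Op(a)$, where
\begin{equation}\label{E:a}
a(x,y,\xi)=1+\frac14\,\ip{y-x}{\nabla_\xi J_1(m,\xi)},\qquad m=\frac{x+y}2 .
\end{equation}
In particular, $\mT$ belongs to $\Psi^0(\Og)$ and has principal symbol $1$.
\end{theorem}

\begin{proof}
Fix $x$ and $f$. The phase in \eqref{E:T} is
\begin{equation}\label{E:phase}
\lambda\big(|y-z|^2-|x-z|^2\big)=\ip{x-y}{\xi},\qquad\text{where }\ \xi=2\lambda(z-m).
\end{equation}
For fixed $y\in\Og$ we have $m\in\Og$. So $(z,\lambda)\mapsto\xi$ maps each of $\mS\times\rN_\pm$ diffeomorphically onto $\rN^n\setminus0$, with inverse $z=z_\pm(m,\xi)$, $2\lambda=\rho_\pm(m,\xi)$. Its differential multiplies vectors tangent to $\mS$ by $2\lambda$ and sends $\partial_\lambda$ to $2(z-m)$. Hence
\begin{equation}\label{E:jac}
d\xi=2^n|\lambda|^{n-1}\ip{z-m}{\nu_z}\,d\lambda\,d\sigma(z).
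\end{equation}

Insert the cutoff $\psi(2\eg\lambda(z-m))$ in \eqref{E:T} and make this substitution for each $y$. We obtain the expression under the limit in \eqref{E:op}, with
\[
a(x,y,\xi)=\frac12\sum_{z=z_\pm(m,\xi)}\frac{\ip{z-x}{\nu_z}}{\ip{z-m}{\nu_z}} .
\]
Both quotients lie in $(0,2)$, because $2(z-m)=(z-x)+(z-y)$. Thus the integral with the cutoff converges absolutely, and Fubini's theorem applies. By \eqref{E:grad}, the quotients equal $1+\ip{m-x}{\nabla_\xi\rho_\pm(m,\xi)}$, which gives \eqref{E:a}.

It remains to remove the cutoff in \eqref{E:T}. For $y\in\supp f$, the points $y$ and $m$ stay in a compact subset of $\Og$. So $\eg|\lambda|$ is bounded on the support of the cutoff, and each $y$-derivative of the cutoff is bounded uniformly in $\eg,\lambda,z$. The exponential is unchanged by the vector field
\[
\frac{\ip{y-z}{\nabla_y}}{2i\lambda|y-z|^2},
\]
whose coefficients and their $y$-derivatives are $O(|\lambda|^{-1}|z-x|^{-1})$. Integration by parts therefore bounds the $y$-integral, uniformly in $\eg\ge0$, by
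\[
C\,(1+|\lambda|\,|z-x|)^{-n-1}\,|\lambda|^{n-1}\ip{z-x}{\nu_z}.
\]
This is integrable over $\mS\times\rN$, by \eqref{E:jac} with $m=x$. Dominated convergence completes the proof.
\end{proof}

\begin{coro}\label{C:par}
The operator $\mT$ acts continuously from $\mE'(\Og)$ to $\mD'(\Og)$, and $\mT-I\in\Psi^{-1}(\Og)$.
\end{coro}

The lower order terms can also be read off from \eqref{E:a}.

\begin{theorem}\label{T:full}
Under the hypotheses of Theorem \ref{T:main}, the full symbol of $\mT$ is
\begin{equation}\label{E:full}
\sigma_{\mT}(x,\xi)\sim1+\frac12\sum_{k=1}^\infty\frac{(-i)^k}{2^k\,k!}\,\Delta_\xi^kJ_k(x,\xi).
\end{equation}
\end{theorem}

This is the expansion established in \cite[Lemma 2.4]{Ng}. The factor $\frac12$ is part of the definition of the operators $\mT_k$ in that lemma; it is missing from the display in \cite[Theorem 2.3]{Ng}.

\begin{proof}
Let $L=\ip{\nabla_y}{\nabla_\xi}$ and $M=\ip{\nabla_x}{\nabla_\xi}$. By \eqref{E:grad}, $\frac1k\nabla_xJ_k=\frac1{k+1}\nabla_\xi J_{k+1}$. Taking the divergence in $\xi$ gives $\frac1kMJ_k=\frac1{k+1}\Delta_\xi J_{k+1}$, and so, by induction,
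\[
M^{k-1}J_1=\tfrac1k\,\Delta_\xi^{k-1}J_k,\qquad k\ge1 .
\]
For any smooth $u$, the Leibniz rule gives
\[
L^k\big[(y_j-x_j)u\big]=(y_j-x_j)L^ku+k\,\partial_{\xi_j}L^{k-1}u .
\]
Take $u=\partial_{\xi_j}J_1(m,\xi)$ and sum over $j$. Since $L[v(m,\xi)]=\frac12(Mv)(m,\xi)$ for every smooth $v$, we find, for $k\geq1$,
\[
L^ka\big|_{y=x}=\frac k4\cdot\frac1{2^{k-1}}\,\Delta_\xi M^{k-1}J_1=\frac1{2^{k+1}}\,\Delta_\xi^kJ_k .
\]
Now \eqref{E:book} is \eqref{E:full}.
\end{proof}

The main theorem is now proved. The rest of the article consists of applications, for which we record the scope of the substitution.

\begin{remark}\label{R:gen}
In the proof of Theorem \ref{T:main}, boundedness of $\Og$ served only to ensure that every ray from $m$ meets $\mS$. For unbounded convex $\Og$, the substitution maps $\mS\times\rN_\pm$ diffeomorphically onto the open cone where $z_\pm(m,\cdot)$ exists, and the estimates are unchanged. They are also unchanged if $f(y)$ is replaced by $w(y,z)f(y)$, where $w\in C^\infty(\Og\times\mS)$ vanishes for $z$ outside a compact set. For such $w$, and for $w=1$, the integral \eqref{E:T} with the extra factor $w(y,z)$ thus equals $\Op(a_w)f(x)$, where
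\begin{equation}\label{E:aw}
a_w(x,y,\xi)=\frac12\sum_{z=z_\pm(m,\xi)}w(y,z)\,\frac{\ip{z-x}{\nu_z}}{\ip{z-m}{\nu_z}} .
\end{equation}
Here and below, a term is omitted when its ray misses $\mS$.
\end{remark}

\subsection{Elliptical domains}
In the next theorem, (a)$\Rightarrow$(b) is due to \cite{Kun,Nat,Hal} and contains \cite[Theorem 2.5]{Ng}. The implication (b)$\Rightarrow$(a) is due to \cite{AK}.

\begin{theorem}\label{T:ell}
Let $n\ge2$ and let $\Og$ be as in Theorem \ref{T:main}. The following are equivalent: {\rm(a)} $\mS$ is an ellipsoid; {\rm(b)} $\mT=I$; {\rm(c)} $\mT-I\in\Psi^{-2}(\Og)$.
\end{theorem}

\begin{proof}
Assume (a), and write $\Og=\{q<0\}$, where $q$ is a polynomial of degree two with quadratic part $Q$. The numbers $\rho_\pm$ are the two roots of
\begin{equation}\label{E:quad}
q(x)\,\rho^2+\ip{\nabla q(x)}{\xi}\,\rho+Q(\xi)=0 .
\end{equation}
Their sum is $J_1=-\ip{\nabla q(x)}{\xi}/q(x)$. Therefore
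\begin{equation}\label{E:aq}
a=1-\frac{\ip{y-x}{\nabla q(m)}}{4\,q(m)}
\end{equation}
does not depend on $\xi$. Fourier inversion, applied to $y\mapsto a(x,y)f(y)$, gives $\mT f(x)=a(x,x)f(x)=f(x)$. This proves (b), which clearly implies (c).

Assume (c). By Theorem \ref{T:full}, $J_1(x,\cdot)$ is harmonic on $\rN^n\setminus0$ for every $x$. Being homogeneous of degree $1$, it has a removable singularity at $0$ and is thus linear. Then $\nabla_\xi J_2=2\nabla_xJ_1$ is linear in $\xi$, so $J_2=\frac12\ip{\xi}{\nabla_\xi J_2}$ is a quadratic form in $\xi$. Now fix $x$. The quadratic form $G=\frac12(J_2-J_1^2)=-\rho_+\rho_-$ is positive definite. For $\xi\neq0$, the point $x+\xi$ lies on $\mS$ exactly when $\rho_+=1$, that is, when
\[
0=(1-\rho_+)(1-\rho_-)=1-J_1(x,\xi)-G(\xi).
\]
This is the equation of an ellipsoid.
\end{proof}

Geometrically, linearity of $J_1(x,\cdot)$ means that $x$ has a polar hyperplane with respect to $\mS$. Characterizations of ellipsoids by polarity are classical; see \cite{MM}.

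\subsection{Parabolic and cylindrical domains}
The following statement contains \cite[Theorem 2.6]{Ng}. It also gives the exact inversion for unbounded quadrics that was predicted in \cite{Ng} and obtained in \cite{HP} by approximation with ellipsoids.

\begin{theorem}\label{T:quad}
Let $\Og=\{q<0\}$ be nonempty, where $q$ is a real polynomial of degree two whose quadratic part $Q$ is positive semidefinite. Then $\mT f=f$ for all $f\in\mD(\Og)$.
\end{theorem}

\begin{proof}
Since $q$ is convex and takes negative values, $\nabla q\ne0$ on $\mS=\{q=0\}$. So Remark \ref{R:gen} applies with $w=1$. For almost every $\xi$ we have $Q(\xi)>0$. Then \eqref{E:quad} has roots of both signs at every point of $\Og$, both rays meet $\mS$, and the amplitude is again \eqref{E:aq}. Fourier inversion gives the result.
\end{proof}

\section{Partial data}\label{S:Lim}

Let $\Og$ be convex with smooth boundary, not necessarily bounded. Let $\chi\in C_0^\infty(\mS)$ equal $1$ on an open set $\Gamma_0\subset\mS$, and let $\eta\in C^\infty(\rN_+)$ equal $1$ on $(0,R]$ and vanish for large $r$. The reconstruction from truncated data is $\mT_pf=\mB\mP(\chi\,\eta\,\mR f)$. It is given by \eqref{E:T} with the extra factor
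\[
w(y,z)=\chi(z)\,\eta(|y-z|).
\]
Let $\mA_\pm$ be the set of $(x,\xi)$ such that $z_\pm(x,\xi)\in\Gamma_0$ and $|x-z_\pm(x,\xi)|\le R$. The next result contains \cite[Theorems 3.1 and 3.2]{Ng}.

\begin{theorem}\label{T:part}
The operator $\mT_p$ belongs to $\Psi^0(\Og)$ and has principal symbol
\[
\frac12\sum_{z=z_\pm(x,\xi)}\chi(z)\,\eta(|x-z|).
\]
On $\mA_+\cap\mA_-$, its full symbol agrees term by term with \eqref{E:full}. For the domains of Theorem \ref{T:quad}, which include ellipsoids, the full symbol is $1$ on that set.
\end{theorem}

\begin{proof}
By Remark \ref{R:gen}, $\mT_p=\Op(a_w)$. Each $z_\pm$ is smooth on the open set where it exists. The subset where $z_\pm\in\supp\chi$ is closed in $\Og\times(\rN^n\setminus0)$, because $\supp\chi$ is compact. Hence $a_w$ is smooth for $\xi\ne0$, and setting $y=x$ in \eqref{E:aw} gives the principal symbol.

Let $(x,\xi)\in\mA_+\cap\mA_-$. Both weights in \eqref{E:aw} equal $1$ to infinite order at $(x,x,\xi)$. So $a_w$ has the same Taylor series there as \eqref{E:a}, and the pointwise computation in the proof of Theorem \ref{T:full} applies. For a quadric, \eqref{E:a} becomes \eqref{E:aq}, so every term of \eqref{E:book} with $k\ge1$ vanishes.
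\end{proof}

\section{The hyperplane}\label{S:Plane}

Let $\Og=\{x_n>0\}$. When $\xi_n\ne0$, exactly one of the points $z_\pm(x,\xi)$ exists; we call it $z(x,\xi)$. For this reason the reconstruction operators in \cite[Section 4]{Ng} are $2\mT$ and $2\mT_p$. The visible zone is the open conic set
\[
\mA=\{(x,\xi):\ \xi_n\neq0,\ z(x,\xi)\in\Gamma_0,\ |x-z(x,\xi)|<R\}.
\]
We recover the known planar inversion formula (see, e.g., \cite{XW}) together with \cite[Theorems 4.1 and 4.2]{Ng}.

\begin{theorem}\label{T:plane}
We have $2\mT f=f$ for $f\in\mD(\Og)$. The operator $2\mT_p\in\Psi^0(\Og)$ has principal symbol $\chi(z(x,\xi))\,\eta(|x-z(x,\xi)|)$, extended by zero to $\xi_n=0$. If $f\in\mE'(\Og)$ and $\WF(f)\subset\mA$, then $2\mT_pf-f\in C^\infty(\Og)$.
\end{theorem}

\begin{proof}
Here $\ip{z-x}{\nu_z}=x_n$, so for $\xi_n\ne0$ formula \eqref{E:aw} reads
\[
2a_w(x,y,\xi)=\frac{x_n}{m_n}\,w\big(y,z(m,\xi)\big).
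\]
For $w=1$, Fourier inversion gives $2\mT f=f$. The principal symbol of $2\mT_p$ comes from Theorem \ref{T:part}. If $(x,\xi)\in\mA$, the amplitude of $2\mT_p$ equals $x_n/m_n$ near $(x,x,\xi)$. By \eqref{E:book}, the full symbol of $2\mT_p-I$ thus vanishes on $\mA$. The last assertion follows from microlocality: for a pseudo-differential operator $A$, the set $\WF(Af)$ lies in $\WF(f)$ and misses every open conic set on which the full symbol of $A$ vanishes \cite[Section 2.5]{Ho}.
\end{proof}

\end{document}
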